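\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Inverse Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Two measurements in a generic conductor]{Two electric measurements reveal cracks and inclusions of any shape inside a generic conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, for a Baire generic smooth background conductivity in any dimension, any two linearly independent currents on any part of the surface determine all piecewise Lipschitz cracks and cavities. They also determine all piecewise $C^3$ inclusions of constant or analytic conductivity. Nothing is assumed about the number, size or topology of the defects, and the number two is optimal. The proof rests on a local rigidity theorem: in a generic medium no piece of a hypersurface is invisible to two independent potentials. As a further consequence, one plane wave determines any sound-soft or sound-hard scatterer in a fluid of generic density in dimension at least three. In every smooth conductor, including the homogeneous one, a given insulating crack is determined by any nonzero current together with a generic second one.
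\end{abstract}
\maketitle

\section{Introduction}
\noindent
When two metal sheets are spot welded, the unjoined part of their interface acts as an insulating crack. Hauptmann, Ikehata, Itou and Siltanen \cite{HIIS} locate the tips of such a crack from one electric measurement, provided that the body is two-dimensional and the crack lies on a known line. They name three dimensions as the next goal. In a real assembly the interface is curved, every weld is a hole in it, and the material is not homogeneous. The first question is then whether finitely many measurements determine the crack at all.

This paper shows that in a generic medium two measurements always do. Moreover, the two currents need not be designed in any way, and the same data determine cavities and inclusions.

The model is the following. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with a known conductivity $\sigma=e^{\varphi}$. Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. A \emph{current} is a real mean-free function $g\in L^2(\Gamma)$, extended by zero. In the presence of an insulating crack $\Sigma$ the potential satisfies
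\begin{equation}\label{eq:bvp}
\left\{\begin{array}{ll}
\dv(\sigma\nabla u)=0&\text{in }\Omega\setminus\Sigma,\\
\partial_\nu u=0&\text{on both sides of }\Sigma,\\
\sigma\partial_\nu u=g&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
This means that $\nabla u\in L^2(\Omega\setminus\Sigma)$ and
\begin{equation}\label{eq:weak}
\int_{\Omega\setminus\Sigma}\sigma\nabla u\cdot\nabla\eta\,{\rm d}x=\int_\Gamma g\eta\,{\rm d}s
\qquad\text{whenever }\nabla\eta\in L^2(\Omega\setminus\Sigma).
\end{equation}

\begin{problem}\label{prob}
Find finitely many currents whose voltages on $\Gamma$ determine $\Sigma$. Do the same when $\Sigma$ is a cavity, a perfect conductor or an inclusion.
\end{problem}

For cracks in the plane, two suitably chosen currents suffice and one does not. This goes back to Friedman and Vogelius \cite{FV} and was extended to multiple cracks in \cite{ADV,KS}. In three dimensions Alessandrini and DiBenedetto \cite{AD} treated, in a homogeneous body, perfectly conducting cracks and \emph{planar} insulating cracks. Curved insulating cracks have been determined from infinitely many measurements \cite{El,GV}. Their determination from finitely many is posed as an open problem in \cite[Section 4]{Al}.

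Inclusions of general shape are determined by infinitely many measurements \cite{Is}, and the question for finite data is raised in \cite[Section 3]{Al}. One or two measurements suffice for certain polygons and polyhedra \cite{FI,Seo}. One random measurement suffices for finite-dimensional and for piecewise polynomial classes \cite{ASS,Ha}. The analogue in scattering is Schiffer's problem, solved for small and for polyhedral sound-soft obstacles \cite{CS,AR}. See \cite{LLO} for a recent account, and for a result in which the input depends on the two obstacles being compared.

Closest in spirit to this paper are \cite{AI,Al99,HNS}. They exploit the fact that, in an analytic medium, an undetected piece of the boundary of an inclusion or a sound-soft obstacle must be analytic. This gives uniqueness for \emph{generic defects}. Here the genericity is placed on the known medium instead, and the conclusion holds for \emph{all} defects and \emph{all} pairs of independent currents at once. Our local theorem is reminiscent of the absence of totally geodesic hypersurfaces in generic Riemannian manifolds \cite{MW}. The proof borrows the blow-up method of Simon \cite{Si} and the hodograph method of Kinderlehrer and Nirenberg \cite{KN}. The latter was applied to inclusions in \cite{AI,CVX}.

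The constant conductivity does not belong to our generic class, and it cannot; see Remark \ref{rem:sharp}. For it, and for every other smooth conductivity, we prove a weaker statement in which the exceptional currents depend on the crack. We do not decide whether a fixed finite set of currents determines all cracks of arbitrary topology in a homogeneous body.

The paper is organized as follows. Section \ref{sec:results} contains the statements, the main one being Theorem \ref{th:main}. In Section \ref{sec:proof} we reduce it to a statement about rapidly oscillating conductivities, Lemma \ref{lem:key}, which is proved in Subsection \ref{sec:key}. Section \ref{sec:further} treats scattering and arbitrary conductors. Section \ref{sec:concl} gives the conclusions.

\section{Uniqueness from two measurements}\label{sec:results}
We first describe the geometry. A \emph{defect} is a relatively closed set $\Sigma\subset\Omega$, possibly empty, such that $\Omega\setminus\Sigma$ is connected, $\overline\Sigma\cap\overline\Gamma=\emptyset$, and the following holds. There is a relatively closed set $\Sigma^s\subset\Omega\cap\partial\Sigma$ of zero $(n-1)$-dimensional measure such that the other points of $\Omega\cap\partial\Sigma$, called \emph{regular}, are dense in $\Omega\cap\partial\Sigma$. Each regular point has a cylindrical neighbourhood $Q$ in which $\partial\Sigma$ is a Lipschitz graph $S$, dividing $Q$ into two connected sides $Q^\pm$.

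A \emph{crack} is a defect without interior points. It may have holes, handles and branches, may be non-orientable, and may reach $\partial\Omega\setminus\overline\Gamma$.

Let $g,h$ be currents. We call $(u,v)$ a \emph{pair of potentials} for $\Sigma$ if $u,v$ solve $\dv(\sigma\nabla\,\cdot\,)=0$ in $\Omega\setminus\Sigma$, are locally $H^1$ up to $\Gamma$ and up to the regular points, have fluxes $g,h$ on $\Gamma$, and satisfy the following. Near each regular point, on each side $Q^-\subset\Omega\setminus\Sigma$, one of these conditions holds in the weak sense:
\begin{itemize}
\item[B1.)] (insulator) $\partial_\nu u=\partial_\nu v=0$ on $S$.
\item[B2.)] (perfect conductor) $u$ and $v$ are constant on $S$.
\item[B3.)] (inclusion) $S$ is of class $C^3$, and there are $\tilde u,\tilde v\in H^1(Q^+)$ with
\begin{equation}\label{eq:trans}
\dv(\tilde\sigma\nabla\tilde u)=0\ \text{ in }Q^+,\qquad \tilde u=u,\quad \tilde\sigma\partial_\nu\tilde u=\sigma\partial_\nu u\ \text{ on }S,
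\end{equation}
and likewise for $\tilde v,v$. Here $\tilde\sigma=a\sigma^\kappa$, where $\kappa\in\{0,1\}$, the function $a>0$ is real analytic in $Q$, and $\tilde\sigma\ne\sigma$ at every point of $S$.
\end{itemize}
Solutions of \eqref{eq:weak} satisfy B1.). Condition B3.) covers inclusions whose conductivity is a constant or a constant multiple of $\sigma$. Neither the type of condition nor $\tilde\sigma$ is assumed to be known.

\subsection{The main result}
We give $C^\infty(\overline\Omega)$ its usual Fr\'echet topology. A subset is \emph{residual} if it contains a countable intersection of dense open sets. We also consider the explicit functions
\begin{equation}\label{eq:lac}
\varphi(x)=\varphi_0(x)+t\sum_{j=1}^\infty\eps_j^{m+1/2}\cos\frac{\xi_j\cdot x}{\eps_j},\qquad\eps_j=2^{-j^2}.
\end{equation}
Here $\varphi_0\in C^\infty(\overline\Omega)$, $t\neq0$ and the integer $m\ge3$ are arbitrary, and $(\xi_j)$ is dense in the unit sphere. These functions belong to $C^{m,1/2}(\overline\Omega)$.

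\begin{theorem}\label{th:main}
There is a residual set $\mathcal R\subset C^\infty(\overline\Omega)$ with the following property. Let $\sigma=e^\varphi$, where $\varphi\in\mathcal R$ or $\varphi$ is given by \eqref{eq:lac}. Let $\Gamma$ be arbitrary, and let $g,h$ be any two linearly independent currents. For $j=1,2$ let $(u_j,v_j)$ be a pair of potentials for a defect $\Sigma_j$. If $u_1-u_2$ and $v_1-v_2$ are constant on $\Gamma$, then $\Sigma_1=\Sigma_2$.
\end{theorem}

The theorem follows from a local statement. With scattering in mind, we formulate it for the equation
\begin{equation}\label{eq:L}
\Delta u+\nabla\varphi\cdot\nabla u+qu=0,\qquad q\ge0\text{ constant}.
\end{equation}
Let $\mathcal D$ be the closed subspace of $C^\infty(\overline\Omega)$ consisting of the functions that vanish to infinite order on $\partial\Omega$.

\begin{theorem}\label{th:rigid}
The following holds for all $\varphi$ in a residual subset of $C^\infty(\overline\Omega)$, for all $\varphi$ in a residual subset of $\mathcal D$, and for all $\varphi$ of the form \eqref{eq:lac}. Let $u,v$ be real solutions of \eqref{eq:L} in the whole of a cylinder $Q\subset\Omega$, and let $S$ be a Lipschitz graph dividing $Q$.
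\begin{itemize}
\item[(a)] If $q=0$ and one of {\rm B1.)--B3.)} holds on $S$, then $1,u,v$ are linearly dependent.
\item[(b)] If $q>0$, $n\ge3$, and either {\rm B1.)} holds or $u=v=0$ on $S$, then $u,v$ are linearly dependent.
\end{itemize}
\end{theorem}

In particular, two nontrivial potentials that share a piece of a nodal hypersurface are proportional. For generic scalar coefficients this answers the question on unique continuation along level surfaces in \cite[Section 2]{Al}.

\subsection{Two further results}
A complex wave consists of two real solutions, so in scattering one experiment is enough. In the next theorem $\varphi\in\mathcal D$ is extended by zero, and $1/\sigma$ is the density of a fluid. Defects are defined with $\R^n$ in place of $\Omega$.

\begin{theorem}\label{th:scat}
Let $n\ge3$. For $\varphi$ in a residual subset of $\mathcal D$, the following holds for every $\omega>0$ and every unit vector $d$. Let $\Sigma_1,\Sigma_2\subset\Omega$ be compact defects, and let
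\[
\dv(\sigma\nabla U_j)+\omega^2\sigma U_j=0\quad\text{in }\R^n\setminus\Sigma_j,
\]
where $U_j-e^{i\omega d\cdot x}$ satisfies the Sommerfeld radiation condition. Assume that near each regular point, on each exterior side, either $U_j=0$ or $\partial_\nu U_j=0$ in the $H^1$ sense. If the two far-field patterns agree, then $\Sigma_1=\Sigma_2$.
\end{theorem}

If the medium is not generic, the genericity can be moved to one of the currents.

\begin{theorem}\label{th:all}
Let $\varphi\in C^\infty(\overline\Omega)$ be arbitrary, let $\Sigma$ be a crack, and let $g\ne0$ be a current. There is a residual set of currents $h$ with the following property. If the solutions of \eqref{eq:weak} for $\Sigma$ and for a defect $\Sigma'$ agree on $\Gamma$ up to constants, both for $g$ and for $h$, then $\Sigma'=\Sigma$.
\end{theorem}

\begin{remark}\label{rem:sharp}
One current never suffices in Theorem \ref{th:main}. Indeed, a small hypersurface made of current lines of the undamaged body is an invisible insulating crack, as observed in \cite{FV}. Nor can the theorem hold for every $\sigma$. For $\sigma=1$ and $\Gamma=\partial\Omega$, the potentials $x_1$ and $x_1^2-x_n^2$ see no insulating crack in the plane $x_n=0$.
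\end{remark}

\section{Proof of the main result}\label{sec:proof}
We use interior and boundary Schauder estimates \cite{ADN}, and unique continuation for \eqref{eq:L}. The latter includes uniqueness in the Cauchy problem on a Lipschitz graph, since a solution with zero Cauchy data can be extended by zero.

\subsection{Preliminary facts}
Let $\Sigma_1,\Sigma_2$ be defects and put $M_j=\Omega\setminus\Sigma_j$.

\begin{lemma}\label{lem:top}
Let $O$ be a component of $M_1\cap M_2$. If $O\ne M_1$, then some regular point of $\Sigma_2$ has a cylinder $Q\subset M_1$ with one side contained in $O$.
\end{lemma}

\begin{proof}
The open set $M_1\setminus\Sigma_2^s$ is connected, because a closed set of zero $(n-1)$-dimensional measure does not disconnect a domain. Suppose that it equals $O$. Then $M_1$ contains no regular point of $\Sigma_2$. By density it contains no point of $\Sigma_2^s$ either, and so $O=M_1$.

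Hence $O$ has a boundary point in $M_1\setminus\Sigma_2^s$. This point is not in $M_2$, so it is a regular point of $\Sigma_2$. Take its cylinder inside $M_1$. One side meets $O$. That side is connected and misses $\partial\Sigma_2$, so it lies in $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} from Theorem \ref{th:rigid}]
Let $O$ be the component of $M_1\cap M_2$ adjacent to a fixed point of $\Gamma$. By unique continuation, $u_1-u_2$ and $v_1-v_2$ are constant in $O$. If $O\ne M_1$, take $Q$ from Lemma \ref{lem:top}. The functions $u_1,v_1$ are solutions in all of $Q$, and they inherit one of B1.)--B3.) from $u_2,v_2$. Thus a nontrivial combination of $u_1,v_1$ is constant in $Q$, hence in $M_1$. The same combination of $g,h$ vanishes, which is a contradiction. So $O=M_1$, and by symmetry $O=M_2$.
\end{proof}

For two solutions $u,v$ of \eqref{eq:L} we write
\[
X=\nabla u,\quad Y=\nabla v,\quad H=\nabla^2u,\quad G=\nabla^2v,\quad Z=GX-HY.
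\]
Thus $Z$ is the Lie bracket of $X$ and $Y$. For a vector $\xi$ we put
\[
\alpha=\xi\cdot X,\quad\beta=\xi\cdot Y,\quad A=\beta H-\alpha G,\quad C(\xi)=A\xi\cdot\xi,\quad V(\xi)=A\xi-C(\xi)\xi .
\]
The dot product is extended bilinearly to $\mathbb C^n$.

The first important fact is that the bracket has one derivative more than its definition suggests.

\begin{lemma}\label{lem:Z}
Let $m\ge3$, $\varphi\in C^{m,1/2}$ and $B=\nabla^2\varphi$. Then
\begin{equation}\label{eq:Z}
\Delta Z+(\nabla\varphi\cdot\nabla)Z+2qZ=2(\nabla^3v:H-\nabla^3u:G)-BZ-2(GBX-HBY),
\end{equation}
where $(\nabla^3v:H)_i=\sum_{k,l}v_{ikl}H_{kl}$. On compact subsets, the $C^{m+1,1/2}$ norms of $u,v$ and the $C^{m,1/2}$ norm of $Z$ are bounded in terms of $\|\varphi\|_{C^{m,1/2}}$, $q$, $\sup|u|$ and $\sup|v|$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:L} gives, with summation over $l$,
\begin{align*}
\Delta X&=-BX-H\nabla\varphi-qX,\\
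\Delta G_{ik}&=-\varphi_{ikl}Y_l-(BG+GB)_{ik}-\varphi_lv_{ikl}-qG_{ik}.
\end{align*}
Hence
\[
(\Delta+\nabla\varphi\cdot\nabla+2q)(GX)=2\nabla^3v:H-BGX-2GBX-\nabla^3\varphi(X,Y).
\]
Exchange $u$ and $v$ and subtract. The third derivatives of $\varphi$ cancel, and \eqref{eq:Z} follows. Schauder estimates bound $u,v$ in $C^{m+1,1/2}$. The right-hand side of \eqref{eq:Z} is then bounded in $C^{m-2,1/2}$, and the same estimates apply to $Z$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $u,v$ solve \eqref{eq:L} in $Q$ and satisfy {\rm B1.)}. Then $S$ is locally invariant under the flows of $X$ and $Y$. Suppose that $S$ has a tangent plane at $x_0$, with normal $\nu_0$, and let
\begin{equation}\label{eq:ode}
c'=X(c),\quad c(0)=x_0,\qquad \nu'=-H(c)\nu,\quad\nu(0)=\nu_0 .
\end{equation}
Then $\nu\cdot Y(c)=\nu\cdot Z(c)=0$ for small $|t|$.
\end{lemma}

\begin{proof}
Condition B1.) says that $X\cdot\nabla1_{Q^-}=Y\cdot\nabla1_{Q^-}=0$ in the sense of distributions. Hence $Q^-$, and with it $S$, is locally invariant under both flows. The flow of $X$ carries the tangent plane at $x_0$ to a tangent plane at $c(t)$, whose normal is $\nu(t)$. The vector $Y(c(t))$ is the velocity of a curve in $S$, so $\nu\cdot Y(c)=0$. Finally, $(\nu\cdot Y(c))'=\nu\cdot Z(c)$.
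\end{proof}

\begin{lemma}\label{lem:par}
Let $u,v$ solve \eqref{eq:L} in $Q$, with $X\neq0$ and $Y=\lambda X$ on $S$. Put $N=G-\lambda H$. Then, on $S$,
\begin{equation}\label{eq:N}
A=-\alpha N,\qquad Z=NX,\qquad\tr N=-q(v-\lambda u),\qquad Ne=(\partial_e\lambda)X
\end{equation}
for tangent vectors $e$. If $\tr N=0$ on $S$, then $Z$ is tangent to $S$. If in addition $Z=0$ on $S$, then $\lambda$ is constant and $v-\lambda u$ is constant in $Q$. The last constant is zero when $q>0$.
\end{lemma}

\begin{proof}
The first two identities follow from the definitions, and the third from \eqref{eq:L}. The fourth follows by differentiating $Y=\lambda X$ along $S$. Note that $\lambda=X\cdot Y/|X|^2$ extends as a $C^1$ function.

Write $X=X_T+X_\nu\nu$ with $X_T$ tangent. Since $N$ is symmetric, $Z\cdot e=|X|^2\partial_e\lambda$. If $\tr N=0$, then $N\nu\cdot\nu=-\partial_{X_T}\lambda$, and therefore
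\[
Z\cdot\nu=NX_T\cdot\nu+X_\nu N\nu\cdot\nu=0 .
\]
Thus $Z=|X|^2\nabla_S\lambda$. If $Z=0$, then $\lambda$ is constant, and $\nabla(v-\lambda u)$ and $q(v-\lambda u)$ vanish on $S$. Uniqueness in the Cauchy problem finishes the proof.
\end{proof}

We shall also use that $|\xi|^2$ is irreducible in $\R[\xi]$. Consequently, if $X\ne0$ and $|\xi|^2$ divides $\alpha\,N\xi\cdot\xi$, then $N$ is a multiple of the identity.

\subsection{Proof of Theorem \ref{th:rigid}}
We single out five kinds of identities that two solutions may satisfy, and attach a symbol to each. Fix a rational $r>0$ and an integer $\Lambda\ge1/r$. A \emph{configuration of size $(r,\Lambda)$} for $\varphi$ consists of a point $x_0$ with $B_{3r}(x_0)\subset\Omega$, a number $q\in[0,\Lambda]$, two real solutions $u,v$ of \eqref{eq:L} in $B_{2r}(x_0)$ bounded by $\Lambda$, and data of one of the types below. A trajectory is always a curve $c:[-1/\Lambda,1/\Lambda]\to\overline{B_r(x_0)}$ with $c(0)=x_0$.
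\begin{itemize}
\item[1.] A unit vector $\nu_0$ and a solution of \eqref{eq:ode} with $\nu\cdot Z(c)\equiv0$.
\item[2.] A unit vector $\zeta\in\mathbb C^n$ and a trajectory of $X$ along which $C(\zeta)\equiv0$.
\item[3.] A trajectory of $Z$ along which $X\cdot Z\equiv0$.
\item[4.] Here $q=0$. The data are Cartesian coordinates centred at $x_0$, a graph $x_n=\psi(x')$ with $\psi(0)=0$ and $\nabla\psi(0)=0$, a conductivity $\tilde\sigma=a\sigma^\kappa$, and functions $\tilde u,\tilde v$. They satisfy \eqref{eq:trans} and its analogue for $v$ in $B_{1/\Lambda}(0)$, with the side $x_n>\psi$ in place of $Q^+$. On the closed balls of radius $1/\Lambda$ we require
\[
\|\psi\|_{C^{2,1/2}},\ \|\tilde u\|_{C^{2,1/2}},\ \|\tilde v\|_{C^{2,1/2}}\le\Lambda,\qquad\|\log a\|_{C^l}\le\Lambda^{l+1}l!\quad(l\ge0),
\]
where $\tilde u,\tilde v$ have been extended across the graph. With $\nu=e_n$ and $k=\tilde\sigma(x_0)/\sigma(x_0)$, we also require $|X_\nu(x_0)|\ge1/\Lambda$ and $|k-1|\ge1/\Lambda$.
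\item[5.] Data of type 4 for which $Z$ is tangent to the graph in $B_{1/\Lambda}(0)$.
\end{itemize}
For a unit vector $\xi$, the \emph{symbols} of the five types are
\begin{gather*}
P_1=\alpha\,\nu_0\cdot V(\xi),\qquad P_2=\alpha(\xi\cdot\zeta)^2(\alpha\,\zeta\cdot Y-\beta\,\zeta\cdot X),\\
P_3=(\xi\cdot Z)\big(X\cdot V(\xi)-\alpha\,\xi\cdot Z\big),\\
P_4=s\rho\,(\beta X_\nu-\alpha Y_\nu),\qquad P_5=\rho\,(\xi\cdot Z)\im\widehat\psi .
\end{gather*}
All quantities are evaluated at $x_0$. Here $s=\xi\cdot\nu$, $\rho=\sqrt{1-s^2}$, $\tau=\xi\cdot X_T$, and
\begin{equation}\label{eq:psihat}
\widehat\psi=z_0+\frac{z_1\rho X_\nu}{\tau-i\rho X_\nu},\qquad
(z_0,z_1)=\begin{cases}\Big(\dfrac{ik\rho-s}{k-1},\ is-\rho\Big)&\text{if }\kappa=0,\\[2mm](s,\ 2is)&\text{if }\kappa=1.\end{cases}
\end{equation}
We set $P_5=0$ when $\rho=0$. Since $\widehat\psi$ is bounded, every symbol is continuous in $\xi$ and in the data.

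The next lemma is the key to the proof. It is proved in Subsection \ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $m\ge3$, $|\xi|=1$, $b\in\mathbb C\setminus\{0\}$ and $E(y)=be^{i\xi\cdot y}$. Let $\varphi_j$ be bounded in $C^{m,1/2}(\overline\Omega)$. Suppose that each $\varphi_j$ has a configuration of one fixed type and size, with centre $x_j$ and symbol $P^{(j)}$. Assume that, for some positive $\eps_j\to0$ and all $|\mu|=m$,
\begin{equation}\label{eq:osc}
\eps_j^{-1/2}\big(\partial^\mu\varphi_j(x_j+\eps_jy)-\partial^\mu\varphi_j(x_j)\big)\longrightarrow\re\big(\partial^\mu E(y)-\partial^\mu E(0)\big)
\end{equation}
locally uniformly in $y$. Then $P^{(j)}(\xi)\to0$ along a subsequence.
\end{lemma}

\begin{proposition}\label{prop:gen}
For $\varphi$ in a residual subset of $C^\infty(\overline\Omega)$ or of $\mathcal D$, and for $\varphi$ as in \eqref{eq:lac}, the symbol of every configuration vanishes for all $\xi$.
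\end{proposition}

\begin{proof}
Fix a type, a size $(r,\Lambda)$, a unit vector $\xi$ and $\delta>0$. Let $\mathcal F$ be the set of $\varphi$ in the space considered that have such a configuration with $|P(\xi)|\ge\delta$. This set is closed. Indeed, if $\varphi_j\to\varphi$, then by interior estimates and the Arzel\`a--Ascoli theorem all the data converge along a subsequence, and all the conditions pass to the limit.

Suppose that $\mathcal F$ has an interior point $\varphi$. Then $\mathcal F$ contains a $C^m$ neighbourhood of $\varphi$ for some $m\ge3$. Take $\chi\in C_c^\infty(\Omega)$ equal to one where the distance to $\partial\Omega$ is at least $r$, and put
\[
\varphi_j=\varphi+\eps_j^{m+1/2}\chi\cos(\xi\cdot x/\eps_j),\qquad\eps_j=1/j .
\]
This sequence is bounded in $C^{m,1/2}$ and tends to $\varphi$ in $C^m$. Hence $\varphi_j\in\mathcal F$ for large $j$. Along a subsequence, \eqref{eq:osc} holds with $b=\lim e^{i\xi\cdot x_j/\eps_j}$. This contradicts Lemma \ref{lem:key}, so $\mathcal F$ is nowhere dense. Now remove the sets $\mathcal F$ for all types and sizes, all rational $\delta$, and countably many dense directions $\xi$. Continuity in $\xi$ gives the first assertion.

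For \eqref{eq:lac}, fix a configuration and a vector $\xi$. Take a subsequence along which $\xi_j\to\xi$ and $e^{i\xi_j\cdot x_0/\eps_j}$ converges, and put $\varphi_j=\varphi$. On bounded sets of $y$, the terms of \eqref{eq:lac} other than the $j$th contribute to the left-hand side of \eqref{eq:osc} at most a constant times
\[
\eps_j^{1/2}+\sum_{l<j}(\eps_j/\eps_l)^{1/2}+\sum_{l>j}(\eps_l/\eps_j)^{1/2},
\]
which tends to zero. Thus Lemma \ref{lem:key} applies to the constant sequence and gives $P(\xi)=0$.
\end{proof}

Let $\varphi$ be as in Proposition \ref{prop:gen}, and let $u,v,S$ be as in Theorem \ref{th:rigid}. By unique continuation we may shrink $Q$ and $S$ at will. Suppose that $X=Y=0$ on $S$. Then $u$ and $v$ are constant on $S$, a nontrivial combination of them has zero Cauchy data, and we are done. So we may assume that $X\ne0$ on $S$, after exchanging $u$ and $v$ if necessary.

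\subsubsection*{The insulating case}
By Lemma \ref{lem:flow}, almost every point of $S$ is the centre of a configuration of type 1. Since $\alpha\not\equiv0$, the identity $P_1\equiv0$ gives the polynomial identity
\[
|\xi|^2A\xi\cdot\nu_0=(\xi\cdot\nu_0)\,C(\xi).
\]
Hence $|\xi|^2$ divides $C(\xi)$ at almost every point of $S$. By continuity, $C(\zeta)=0$ on all of $S$ whenever $\zeta\cdot\zeta=0$.

Trajectories of $X$ stay in $S$, so we obtain configurations of type 2. Now $P_2\equiv0$ gives $(\zeta\cdot Y)X=(\zeta\cdot X)Y$. The vectors with $\zeta\cdot\zeta=0$ span $\mathbb C^n$, and therefore $Y=\lambda X$ on $S$.

It follows that $C(\xi)=-\alpha N\xi\cdot\xi$, so $N$ is a multiple of the identity. If $q=0$, then $N=0$ because $\tr N=0$. If $n\ge3$, then $N=0$ by the last identity in \eqref{eq:N}, applied to a nonzero tangent vector orthogonal to $X$. Lemma \ref{lem:par} gives the conclusion.

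\subsubsection*{The perfectly conducting case}
Let $u,v$ be constant on $S$, the constants being zero if $q>0$. Then $S$ is a piece of a regular level surface of $u$. On it $Y=\lambda X$ and $\tr N=0$. By Lemma \ref{lem:par}, trajectories of $Z$ stay in $S$, and $X\cdot Z=0$ along them. Every point of $S$ is thus the centre of a configuration of type 3. By \eqref{eq:N},
\[
P_3=\alpha\,(\xi\cdot Z)\,(\alpha N\xi\cdot\xi-2\,\xi\cdot Z).
\]
At a point where $Z\ne0$ we would get $\alpha N\xi\cdot\xi=2|\xi|^2\xi\cdot Z$ for all $\xi\in\R^n$. Then $N$ would be a trace-free multiple of the identity, and $Z=NX=0$. Hence $Z=0$ on $S$, and Lemma \ref{lem:par} applies.

\subsubsection*{The case of an inclusion}
If $X_\nu=Y_\nu=0$ on $S$, we are in the insulating case. Otherwise we may assume that $X_\nu\ne0$ on $S$. Boundary regularity for the Dirichlet problem shows that $\tilde u,\tilde v$ are $C^{2,1/2}$ up to $S$. So every point of $S$ is the centre of a configuration of type 4, and $P_4\equiv0$ gives $X_\nu Y=Y_\nu X$ on $S$.

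By Lemma \ref{lem:par}, $Z$ is tangent to $S$. The same configurations are therefore of type 5. Replacing $s$ by $-s$ does not change $\rho$, $\tau$ or $\xi\cdot Z$. By \eqref{eq:psihat}, the part of $P_5$ that is odd in $s$ equals
\[
\frac{(1+\kappa)\,s\rho^2X_\nu\,(\xi\cdot X_T)(\xi\cdot Z)}{\tau^2+\rho^2X_\nu^2}.
\]
It vanishes identically, so $X_T=0$ or $Z=0$ at each point of $S$. If $Z=0$ on $S$, Lemma \ref{lem:par} applies. Otherwise $X_T=Y_T=0$ on an open piece of $S$, and we are in the perfectly conducting case.

Theorem \ref{th:rigid} is thereby reduced to Lemma \ref{lem:key}.

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}
We move $x_j$ to the origin, pass to subsequences freely, and drop the index $j$. In particular we assume that $\kappa$ is fixed and that all the finite-dimensional data at the origin converge. In formulas for profiles, $X,H,\alpha,k,\dots$ denote these limits. We must show that the limiting symbol vanishes at $\xi$.

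\subsubsection{Step 1}
Let $l\ge1$, and let $f=(f_j)$ be bounded in $C^{l,1/2}$ on a fixed ball about the origin of a Euclidean space. We say that $F\in C^l$ is its \emph{$l$-profile}, and write $[f]_l=F$, if
\[
\eps_j^{-1/2}\big(\partial^\mu f_j(\eps_jy)-\partial^\mu f_j(0)\big)\longrightarrow\partial^\mu F(y)-\partial^\mu F(0),\qquad|\mu|=l,
\]
locally uniformly. A profile exists along a subsequence. To see this, apply the Arzel\`a--Ascoli theorem to $\eps_j^{-l-1/2}(f_j-T_j)(\eps_jy)$, where $T_j$ is the Taylor polynomial of degree $l$. The derivatives of $F$ of order $l$ are $O(1+|y|^{1/2})$. An $l$-profile is unique modulo polynomials of degree at most $l$, and identities between profiles are meant in this sense.

Profiles are linear and commute with differentiation. Moreover, $[f]_l=0$ if $f$ is bounded in $C^{l+1}$. Let $\Phi$ be a smooth function of several variables, and let $\Psi$ be a sequence of maps bounded in $C^{l,1/2}$ with $\Psi(0)=0$. Then
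\begin{equation}\label{eq:chain}
\begin{split}
[\Phi(f)]_l&=\Phi'(f(0))[f]_l,\\
[f\circ\Psi]_l(y)&=[f]_l(D\Psi(0)y)+\nabla f(0)\cdot[\Psi]_l(y).
\end{split}
\end{equation}
Indeed, after $l$ differentiations each expression is affine in the derivatives of order $l$, with coefficients bounded in $C^1$. The first rule contains the product rule.

We also need the following form of Liouville's theorem.
\begin{itemize}
\item[(L)] Let $F=O(1+|y|^{l+1/2})$ be continuous on $\R^n$ or on $\{y_n\ge0\}$, and let $\Delta F$ be a polynomial of degree at most $l-2$. In the second case let $F|_{y_n=0}$ be a polynomial of degree at most $l$. Then $F$ is a polynomial of degree at most $l$.
\end{itemize}
For the proof, subtract a polynomial of degree at most $l$ with the same Laplacian and boundary values, reflect oddly in the second case, and use the classical theorem.

From now on we omit the sign $\re$ in profiles. Thus \eqref{eq:osc} reads $[\varphi]_m=E$. Note that a wave $\re(ze^{i\eta\cdot y})$ with $\eta\ne0$ is a polynomial only if $z=0$.

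\subsubsection{Step 2}
By Lemma \ref{lem:Z}, the sequences $u,v$ are bounded in $C^{m+1,1/2}$ and $Z$ is bounded in $C^{m,1/2}$, on $\overline{B_r(0)}$. The $(m-1)$-profile of \eqref{eq:L} is $\Delta[u]_{m+1}=-i\alpha E$. Since $\Delta E=-E$, property (L) gives
\begin{equation}\label{eq:prof}
\begin{gathered}
{[u]_{m+1}}=i\alpha E,\qquad[X]_m=-\alpha\xi E,\\
[H]_{m-1}=-i\alpha\,\xi^{\otimes2}E,\qquad[\nabla^3u]_{m-2}=\alpha\,\xi^{\otimes3}E.
\end{gathered}
\end{equation}
The same holds for $v$, with $\beta$ in place of $\alpha$. Also $[B]_{m-2}=-\xi^{\otimes2}E$.

In \eqref{eq:Z}, only $\Delta Z$, $B$ and the third derivatives of $u,v$ can have nonzero $(m-2)$-profiles. Hence
\[
\Delta[Z]_m=\big(2C(\xi)\xi+(\xi\cdot Z)\xi-2A\xi\big)E .
\]
By (L),
\begin{equation}\label{eq:W}
[Z]_m=WE,\qquad W=2V(\xi)-(\xi\cdot Z)\xi\in\R^n.
\end{equation}

\subsubsection{Step 3}
We treat types 1--3. The trajectories are bounded in $C^{m+1,1/2}$, so their $m$-profiles and $(m-1)$-profiles vanish. For types 1 and 2 we may assume that $\alpha\ne0$, and for type 3 that $\xi\cdot Z\ne0$, since otherwise the symbol is zero.

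In type 1, the function $\nu$ is bounded in $C^{m,1/2}$. By \eqref{eq:ode}, \eqref{eq:chain} and \eqref{eq:prof},
\[
[\nu']_{m-1}=i\alpha(\xi\cdot\nu_0)\xi\,be^{i\alpha t},\qquad\text{so}\qquad[\nu]_m=(\xi\cdot\nu_0)\xi\,be^{i\alpha t}.
\]
Therefore
\[
0=[\nu\cdot Z(c)]_m=\big((\xi\cdot\nu_0)(\xi\cdot Z)+\nu_0\cdot W\big)be^{i\alpha t}=2\,\nu_0\cdot V(\xi)\,be^{i\alpha t},
\]
and $P_1=0$.

In type 2, we apply the rules to the real and imaginary parts of $C(\zeta)$. Writing out the sign $\re$ this time, its $(m-1)$-profile along $c$ is
\[
(\xi\cdot\zeta)^2(\alpha\,\zeta\cdot Y-\beta\,\zeta\cdot X)\,\re(-ibe^{i\alpha t}).
\]
This profile vanishes, so $P_2=0$.

In type 3,
\[
0=[(X\cdot Z)(c)]_m=(X\cdot W-\alpha\,\xi\cdot Z)\,be^{it\xi\cdot Z}=2\big(X\cdot V(\xi)-\alpha\,\xi\cdot Z\big)be^{it\xi\cdot Z},
\]
so $P_3=0$.

\subsubsection{Step 4}
For types 4 and 5 we use the coordinates of the configuration. They converge along a subsequence, so $[\varphi]_m=E$ remains true, with $\xi=(\xi',s)$ and $|\xi'|=\rho$. Put $\tilde\varphi=\log\tilde\sigma$. The bounds on $\log a$ give $[\tilde\varphi]_m=\kappa E$.

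We claim that $\psi$ is bounded in $C^{m+1,1/2}$ on a fixed smaller ball. The difference $w=\tilde u-u$ satisfies
\begin{gather*}
\Delta w+\nabla\tilde\varphi\cdot\nabla w=\nabla(\varphi-\tilde\varphi)\cdot\nabla u\quad\text{for }x_n>\psi,\\
w=0,\quad|\nabla w|^2=f\cdot\nabla w\quad\text{for }x_n=\psi,
\end{gather*}
where $f=(\sigma/\tilde\sigma-1)\nabla u$ is bounded in $C^{m,1/2}$. Furthermore,
\[
\partial_nw(0)=f_n(0)=(1/k-1)X_\nu
\]
is bounded away from zero. In this step we may assume that it is positive, by changing the signs of $u$ and $\tilde u$.

The map $x\mapsto z=(x',w(x))$ then has an inverse $x=(z',\theta(z))$ on a fixed half ball in $\{z_n\ge0\}$. The function $\theta$ is bounded in $C^{2,1/2}$, and $\psi=\theta(\cdot,0)$. It solves a uniformly elliptic equation
\[
\sum_{p,p'}a_{pp'}(\nabla\theta)\,\partial_p\partial_{p'}\theta=a_0(z',\theta,\nabla\theta),
\]
with $a_{pp'}$ smooth and $a_0$ bounded in $C^{m-1,1/2}$. Since $\nabla w=(-\nabla'\theta,1)/\partial_n\theta$, the boundary condition becomes
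\[
\partial_n\theta=\frac{1+|\nabla'\theta|^2}{f_n(z',\theta)-f'(z',\theta)\cdot\nabla'\theta}\quad\text{for }z_n=0 .
\]
This is a uniformly oblique condition near the origin.

Suppose that $\theta$ is bounded in $C^{l,1/2}$, where $2\le l\le m$. Its tangential difference quotients solve linear oblique problems. The interior coefficients and data are bounded in $C^{l-2,1/2}$, and the boundary coefficients and data in $C^{l-1,1/2}$. Schauder estimates bound $\nabla'\theta$ in $C^{l,1/2}$ on a smaller half ball. The equation then bounds $\partial_n^2\theta$ in $C^{l-1,1/2}$. So $\theta$ is bounded in $C^{l+1,1/2}$, and the claim follows by induction.

By the estimates for the Dirichlet problem, $\tilde u$ and $\tilde v$ are now bounded in $C^{m+1,1/2}$ above the graph, near the origin. We extend them anew across the graph, keeping this bound.

\subsubsection{Step 5}
We may assume that $\rho\ne0$. Put $\Theta=[\psi]_{m+1}$, $U=i\alpha E$ and $\tilde U=[\tilde u]_{m+1}$. By \eqref{eq:trans}, $\nabla\tilde u(0)=(X',X_\nu/k)$. Thus
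\[
\alpha=\tau+sX_\nu,\qquad\tilde\alpha:=\xi\cdot\nabla\tilde u(0)=\tau+sX_\nu/k .
\]
The rescaled domains tend to $\{y_n>0\}$, and there $\Delta\tilde U=-i\kappa\tilde\alpha E$. On the graph we have $u-\tilde u=0$ and $(e^\varphi\nabla u-e^{\tilde\varphi}\nabla\tilde u)\cdot(-\nabla\psi,1)=0$. Take the $(m+1)$-profile of the first identity and the $m$-profile of the second. By \eqref{eq:chain} we obtain, on $y_n=0$,
\begin{align}
\tilde U-U&=(1-1/k)X_\nu\Theta,\label{eq:b1}\\
(1-\kappa)X_\nu E+\partial_nU&=k\,\partial_n\tilde U-(k-1)X'\cdot\nabla\Theta.\label{eq:b2}
\end{align}

We first show that $\Theta$ is a wave. Let $F=\tilde U-i\kappa\tilde\alpha E$, which is harmonic in $\{y_n>0\}$ modulo polynomials. Let $D=X_\nu\partial_n-X'\cdot\nabla'$. Eliminating $\Theta$ from \eqref{eq:b1} and \eqref{eq:b2} shows that $DF$ is a constant multiple of $E$ on $y_n=0$. The function $E_0=be^{i\xi'\cdot y'-\rho y_n}$ is harmonic, and
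\[
DE_0=-(\rho X_\nu+i\tau)E_0\ne0 .
\]
Hence there is $\gamma\in\mathbb C$ such that, for $F_1=F-i\gamma E_0$, the boundary values of $DF_1$ form a polynomial of degree at most $m$. By (L), $DF_1$ is itself such a polynomial.

Each derivative of $F_1$ of order $m+1$ is therefore harmonic, and constant along the transversal direction $D$. It extends along this direction to an entire harmonic function that is $O(1+|y|^{1/2})$. So it is constant, and $F_1$ is a polynomial of degree at most $m+1$. Together with \eqref{eq:b1}, this gives
\[
\tilde U=i\kappa\tilde\alpha E+i\gamma E_0,\qquad\Theta=i\vartheta E|_{y_n=0}
\]
for some $\vartheta\in\mathbb C$.

Now \eqref{eq:b1} reads $\gamma=\alpha-\kappa\tilde\alpha+(1-1/k)X_\nu\vartheta$. Inserting this into \eqref{eq:b2} yields
\[
(k-1)(\tau-i\rho X_\nu)\vartheta=(1-\kappa)X_\nu-s\alpha+k\kappa s\tilde\alpha+ik\rho(\alpha-\kappa\tilde\alpha).
\]
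Since $s^2+\rho^2=1$, the right-hand side equals
\[
\begin{cases}
(ik\rho-s)(\tau-i\rho X_\nu)+(k-1)(is-\rho)\rho X_\nu&\text{if }\kappa=0,\\
(k-1)\,s\,(\tau+i\rho X_\nu)&\text{if }\kappa=1.
\end{cases}
\]
In both cases we get, with $z_0,z_1$ from \eqref{eq:psihat},
\begin{equation}\label{eq:u}
(\vartheta-z_0)(\tau-i\rho X_\nu)=z_1\rho X_\nu .
\end{equation}
In other words, $\vartheta=\widehat\psi$.

The second solution satisfies the analogues of \eqref{eq:b1} and \eqref{eq:b2} with the \emph{same} $\Theta$. By the first of them and (L), the profile $[\tilde v]_{m+1}$ has the same form as $\tilde U$. The computation above, which does not divide by $X_\nu$, now gives
\begin{equation}\label{eq:v}
(\vartheta-z_0)(\xi\cdot Y_T-i\rho Y_\nu)=z_1\rho Y_\nu .
\end{equation}
If $s\ne0$, then $z_1\rho\ne0$, and \eqref{eq:u} and \eqref{eq:v} imply $X_\nu\,\xi\cdot Y_T=Y_\nu\,\xi\cdot X_T$. This is the same as $\beta X_\nu=\alpha Y_\nu$. Hence $P_4=0$.

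In type 5 we also have $Z(x',\psi(x'))\cdot(-\nabla\psi,1)=0$. In particular $Z_n=0$ at the origin. By \eqref{eq:W}, the $m$-profile of this identity is
\[
0=W_nE-Z'\cdot\nabla\Theta=\big(W_n+\widehat\psi\;\xi\cdot Z\big)E\quad\text{on }y_n=0 .
\]
Since $\xi'\ne0$, the coefficient vanishes. As $W_n$ is real, its imaginary part gives $P_5=0$. This proves Lemma \ref{lem:key}, and with it Theorems \ref{th:rigid} and \ref{th:main}.\qed

\section{Scattering and arbitrary conductors}\label{sec:further}

\subsection{Proof of Theorem \ref{th:scat}}
Let $M_j=\R^n\setminus\Sigma_j$, and let $O$ be the unbounded component of $M_1\cap M_2$. By Rellich's lemma \cite{CK}, a radiating solution with zero far-field pattern vanishes outside a large ball. Hence $U_1=U_2$ in $O$, by unique continuation.

Suppose that $O\ne M_1$. Lemma \ref{lem:top} holds with the same proof and provides a cylinder $Q\subset\Omega\cap M_1$. There Theorem \ref{th:rigid}(b) applies to $\re U_1$ and $\im U_1$, with $q=\omega^2$. These two functions are thus linearly dependent in $M_1$. This is impossible, because $U_1-e^{i\omega d\cdot x}\to0$ at infinity. So $O=M_1$, and likewise $O=M_2$.\qed

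\subsection{Proof of Theorem \ref{th:all}}
We combine Runge approximation with a dimension count, in the manner of \cite{AC}. Let $M=\Omega\setminus\Sigma$. Let $u$ and $v_h$ solve \eqref{eq:weak} for the currents $g$ and $h$.

First, for distinct points $p_1,\dots,p_{2n}\in M$, the map $h\mapsto(\nabla v_h(p_l))_l$ is onto. Otherwise $\sum_la_l\cdot\nabla v_h(p_l)=0$ for all $h$, with vectors $a_l$ not all zero. Let $z$ be the potential of the dipoles $a_l$ at the points $p_l$, with no flux through $\partial M$. Green's formula gives $\int_\Gamma hz\,{\rm d}s=0$ for all currents $h$. So $z$ is constant on $\Gamma$. By unique continuation it is constant away from the poles, which is absurd.

For rational $\delta>0$, let $T_\delta$ be the set of $(x_0,\nu_0)\in M\times\mathbb S^{n-1}$ such that $X(x_0)\ne0$ and the curve $c$ in \eqref{eq:ode} stays in $M$ for $0\le t\le2n\delta$. This is an open manifold of dimension $2n-1$. Put
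\[
\Phi(x_0,\nu_0,h)=\big(\nu(l\delta)\cdot\nabla v_h(c(l\delta))\big)_{l=1}^{2n}\in\R^{2n}.
\]
The points $c(l\delta)$ are distinct, since $u$ increases along $c$. Hence $\Phi$ is linear and onto in $h$.

Let $K\subset T_\delta$ be compact. The currents $h$ for which $\Phi(\cdot,h)$ has a zero in $K$ form a closed set. Choose a finite-dimensional space $\mathcal E$ of currents on which $\Phi(x_0,\nu_0,\cdot)$ is onto for all $(x_0,\nu_0)$ in a neighbourhood $K'$ of $K$. For any $h_0$, the zeros of $\Phi$ in $K'\times(h_0+\mathcal E)$ form a manifold of dimension $\dim\mathcal E-1$. Its projection to $h_0+\mathcal E$ has measure zero. So the closed set is nowhere dense.

Countably many such $K$ cover all the $T_\delta$. Also, $X$ cannot vanish on a Lipschitz graph in $M$, because $g\ne0$. By Lemma \ref{lem:flow} we conclude that, for a residual set of $h$,
\begin{itemize}
\item[(i)] $u,v_h$ do not satisfy B1.) on any Lipschitz graph in $M$.
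\end{itemize}

Next let $S$ be a regular piece of $\Sigma$. The currents $h$ for which the two traces $v_h^\pm$ agree on $S$ form a closed subspace. Suppose that it contains all currents. Take $0\ne\mu\in C_c(S)$, and let $z$ solve
\[
\int_M\sigma\nabla z\cdot\nabla\eta\,{\rm d}x=\int_S\mu\,(\eta^+-\eta^-)\,{\rm d}s\qquad\text{whenever }\nabla\eta\in L^2(M).
\]
Testing with $v_h$ shows that $z$ is constant on $\Gamma$, and hence in $M$. This forces $\mu=0$. So the subspace is proper, and therefore nowhere dense. Using a countable base of regular pieces we find that, for a residual set of $h$,
\begin{itemize}
\item[(ii)] the jump of $v_h$ does not vanish identically on any regular piece of $\Sigma$.
\end{itemize}

Let $h$ satisfy (i) and (ii), and let $\Sigma'$ give the same data as $\Sigma$. We argue as in the proof of Theorem \ref{th:main}, with (i) in place of Theorem \ref{th:rigid}, and get $O=M$. Thus $\Sigma'\subset\Sigma$, and $v_h$ extends smoothly across $\Sigma\setminus\Sigma'$. If this relatively open set were nonempty, it would contain a regular piece, contrary to (ii).\qed

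\section{Conclusions}\label{sec:conclusions}
In a generic known conductor, Inverse Problem \ref{prob} has the best possible answer: any two independent currents work. This covers curved interfaces perforated by any finite number of regular welds, as well as cavities and inclusions. The reason is local. A hypersurface can follow the fine oscillations of the medium so as to stay invisible to one potential, but not to two. By \eqref{eq:lac}, an arbitrarily small explicit perturbation of the homogeneous body already has this property.

The results concern uniqueness only. Stability estimates would require a quantitative form of Lemma \ref{lem:key}. It also remains to find an extraction procedure, comparable to the enclosure method of \cite{HIIS}, that works in this generality.

\end{document}
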